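# A residue proof of the convergent normal form for finite type hypersurfaces in ℂ²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kossovskiy and Zaitsev constructed a convergent normal form for real-analytic hypersurfaces of finite type in ℂ² that contain a transverse curve of constant type. We give a short, self-contained proof that uses no formal normal form. A residue identity solves all but finitely many of the normalization conditions by extracting one root. The remaining conditions are nonsingular ordinary differential equations. Existence, convergence and uniqueness are obtained together.

## 1. Introduction

### 1.1. The theorems

Let $M\subset\mathbb C^2$ be a real-analytic hypersurface of finite type $k\ge3$ at $p$. All objects are germs. A real-analytic curve $\gamma\subset M$ is *admissible* if it is transverse to the complex tangent $T^{\mathbb C}M$ and the type is constant along it. Let $C$ be the set of points of type $k$, and $\Sigma$ the Levi degeneracy set.

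We write $w=u+iv$ and $\Gamma=\{z=0,\ v=0\}$. The variables $\chi,\tau$ complexify $\bar z,\bar w$. A bar on a power series conjugates its coefficients, and a series in one variable is *real* if its coefficients are real. Real and imaginary parts of such series are taken on the real axis. The coefficient of $z^j$ is denoted by $[z^j]$. The symbol $O(m)$ means order at least $m$ in $(z,\chi)$, identically in the remaining variable.

Holomorphic coordinates centred at $p$ are *adapted* to $\gamma$ if $\gamma=\Gamma$ and $M$ is given by
$$w=\bar w+2iH(z,\bar z,\bar w),\qquad H(z,\chi,\tau)=\sum_{\alpha,\beta\ge1,\ \alpha+\beta\ge k}H_{\alpha\beta}(\tau)z^\alpha\chi^\beta .$$
The degree $k$ part $P$ of $H(z,\bar z,0)$ is then a nonzero real-valued polynomial. Let $z^\nu$ be the lowest power of $z$ in $P$, and put $\mu=k-\nu\ge\nu$.

Adapted coordinates are *prenormal* if
$$[z^\nu]H=\chi^\mu. \tag{P}$$
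They are *normal* if, in addition,
$$\operatorname{Im}H_{2\nu,2\mu}=0\quad(\text{if }\nu<\mu),\qquad \operatorname{Re}H_{2\nu,2\nu}=\operatorname{Re}H_{3\nu,3\nu}=0\quad(\text{if }\nu=\mu). \tag{N}$$
These are exactly the conditions of [KZ, Theorem 2], where $\Theta_{\alpha\beta}=2iH_{\alpha\beta}$ for $\alpha+\beta>k$. A biholomorphism giving normal coordinates is a *normalizing map along $\gamma$*.

**Theorem A** (cf. [KZ, Theorem 2]). *Along every admissible curve $\gamma$ through $p$ there is a normalizing map $F$.*

1. *If $\nu<\mu$, the normalizing maps along $\gamma$ are exactly the maps $L_c\circ F$, where*
$$L_c(z,w)=(cz,\ c^\nu\bar c^\mu w),\qquad c^\nu\bar c^\mu\in\mathbb R\setminus\{0\}.$$
*Thus $F$ is determined by $\gamma$ and $dF_p|_{T^{\mathbb C}_pM}$. Two such hypersurfaces are equivalent if and only if, for some choice of admissible curves, some (and then any) normal forms along them are related by a map $L_c$.*

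2. *If $\nu=\mu$, then $P=|z|^k$ in normal coordinates, and $F$ is determined by $dF_p|_{T^{\mathbb C}_pM}$ and $D^2F_p|_{T_p\gamma}$. The group of maps*
$$\Lambda_{c,r}(z,w)=\Big(\frac{cz}{(1+rw)^{1/\nu}},\ \frac{|c|^kw}{1+rw}\Big),\qquad c\in\mathbb C^*,\ r\in\mathbb R,$$
*acts simply transitively on the normalizing maps. The element $\Lambda$ sends $F$ to the unique normalizing map with the same differential on $T_p^{\mathbb C}M$ and the same 2-jet along $\gamma$ at $p$ as $\Lambda\circ F$.*

3. *If $P_{z\bar z}$ is not a multiple of a power of a real linear form, then $\gamma$ is the only admissible curve through $p$. This holds in particular if $\nu=\mu$.*

Put $P_T=\frac1k\big((z+\bar z)^k-z^k-\bar z^k\big)$.

**Theorem B** ([KZ, Theorem 1]). *Suppose $\dim C=2$. Then there is a biholomorphism $F$ taking $(M,p)$ to*
$$v=\Phi(z,\bar z,u)=\sum_{\alpha,\beta\ge1,\ \alpha+\beta\ge k}\Phi_{\alpha\beta}(u)z^\alpha\bar z^\beta ,$$
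*where $\Phi(z,\bar z,0)$ has leading part $P_T$ and*
$$\sum_\alpha\Phi_{\alpha1}z^\alpha=z^{k-1},\qquad \operatorname{Im}\Phi_{2k-2,2}=0,\qquad \operatorname{Re}\Phi_{k,k-1}=0. \tag{B}$$
*The map $F$ is unique up to a dilation $(cz,c^kw)$, $c\in\mathbb R^*$. Hence it is determined by $dF_p|_{T_p^{\mathbb C}M}$, and two such hypersurfaces are equivalent if and only if some (and then any) normal forms are related by a dilation.*

*Moreover, $\Sigma=C$ is a smooth, real-analytic, totally real surface transverse to $T^{\mathbb C}M$. It is foliated by biholomorphically invariant curves, the degenerate chains. The chain through $p$ is $F^{-1}(\Gamma)$.*

One clause of [KZ, Theorem 2(ii)] needs a small correction, which is built into Theorem A(1). It is stated there with real $c$ only. That suffices for suitably chosen normal forms, but not for arbitrary ones; see Section 7.

### 1.2. Previous work

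Chern and Moser [CM] constructed a convergent normal form at Levi-nondegenerate points. Kolář [Ko1] gave a formal normal form at all finite type points in $\mathbb C^2$, and showed that it can diverge [Ko2]. Kossovskiy and Zaitsev treated $k=3$ in [KZ0] and obtained the theorems above in [KZ]; see also the survey [KKZ].

The proof in [KZ] is the only one I know of. It first constructs two formal normal forms, each in three cases. It defines the chains through the first of these. It then builds the convergent map in four separate cases, using up to five further steps; the case $\nu=\mu$ is only outlined. Finally, it deduces uniqueness from the formal theory.

There are later convergence methods. The theorem of Lamel and Stolovitch [LS] concerns Levi-nondegenerate manifolds. Olver, Sabzevari and Valiquette [OSV] give a general criterion based on moving frames and the Cartan–Kähler theorem. I know of no derivation of Theorems A and B from either.

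### 1.3. What is new

The contribution is the proof, which consists of three computations.

- A residue identity describes all prenormal coordinates, for all $\nu$ at once (Lemma 2). It also gives the changes between them in closed form, formula (8).
- One coefficient formula shows that each case of (N) is a nonsingular ODE system (Lemma 3).
- A direct substitution gives the ODE of the chains (Lemma 5).

No homological equation is solved, and no separate uniqueness argument is needed. The analytic tools are residues, the implicit function theorem and Cauchy's theorem on analytic ODEs. No result of [KZ] or [Ko1] is used. The connection theorem [KZ, Theorem 3] follows in a few lines (Section 6).

The overall plan of straightening a curve and its Segre varieties and then solving ODEs comes from [CM]. The use of constant type curves and of the complex defining function comes from [KZ], who credit Kolář with noticing the difficulty caused by the real one. Transformation laws for the lowest coefficients of a defining function appear in [ELZ]. Our residue identity, an instance of the Lagrange–Bürmann formula, handles $[z^\nu]H$ even when lower powers of $z$ occur in $H$. A normalization without prior formal theory was carried out in a different setting in [FMT].

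## 2. Type and adapted coordinates

This section is standard (see [BER], [Koh]). We include the short arguments.

Let $M$ be given by $v=\varphi(z,\bar z,u)$, and use $(z,u)$ as coordinates on $M$. The $(1,0)$ tangent field and the Levi function are
$$L=\partial_z+b\,\partial_u,\qquad b=\frac{i\varphi_z}{1-i\varphi_u},\qquad \ell=\operatorname{Im}(\bar Lb).$$
Thus $[L,\bar L]=-2i\ell\,\partial_u$ and $\Sigma=\{\ell=0\}$. The type at $q$ is the least $m$ such that $D\ell(q)\neq0$ for some word $D$ in $L,\bar L$ of length $|D|=m-2$. It is invariant, since a change of coordinates multiplies $L$ and $\ell$ by nonvanishing functions.

Give $z,\bar z$ weight $1$ and $u$ weight $m\ge2$. Suppose that $\varphi=Q(z,\bar z)+(\text{weight}>m)$, with $Q$ homogeneous of degree $m$. The operator $b\,\partial_u$ lowers weight by at most one and kills functions of $z,\bar z$. By induction on $|D|$,
$$D\ell=D_0Q_{z\bar z}+(\text{weight}>m-2-|D|), \tag{1}$$
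where $D_0$ is the same word in $\partial_z,\partial_{\bar z}$. So the type at $0$ is $m$ if $Q_{z\bar z}\not\equiv0$, and exceeds $m$ otherwise.

**Lemma 1.** *Every admissible curve through $p$ has adapted coordinates. The changes between coordinates adapted to the same curve are exactly the biholomorphisms*
$$(z,w)\mapsto(f(z,w),g(w)),\qquad f(0,w)=0,\quad g(0)=0,\quad g\text{ real}. \tag{2}$$

*Proof.* Take any transverse real-analytic curve through $p$. Complexifying a parametrization, choose coordinates in which it is $\Gamma$. By transversality, $M$ has an equation $w=\Theta(z,\bar z,\bar w)$, and $\Theta(0,0,\tau)=\tau$. Replace $w$ by the coordinate $W$ defined by
$$w=\Theta(z,0,W). \tag{3}$$
Since $W=w$ on $\{z=0\}$, the new equation satisfies $\Theta(z,0,\tau)=\tau$. By conjugation it also satisfies $\Theta(0,\chi,\tau)=\tau$.

Write $\Theta=\tau+2iH$, and let $v=\Phi$ be the real equation of $M$. Then
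$$H(z,\chi,\tau)=\Phi(z,\chi,\tau+iH), \tag{4}$$
and both $H$ and $\Phi$ are divisible by $z\chi$. By (1), the type at $(0,u)$ is the order of $\Phi(\cdot,\cdot,u)$. If the curve is admissible, then $\Phi=O(k)$, and hence $H=O(k)$.

A change $(f,g)$ between adapted coordinates preserves $\Gamma$, so $f(0,w)=0$ and $g(0,w)$ is real. It satisfies
$$g(z,\Theta)=\Theta^*\big(f(z,\Theta),\bar f(\chi,\tau),\bar g(\chi,\tau)\big).$$
Setting $\chi=0$ shows that $g$ does not depend on $z$. Conversely, for a map (2), the same identity gives $\Theta^*(z,0,\tau)=\tau$, so the new coordinates are adapted. ∎

For a change (2), the identity just used reads
$$H^*\big(f(z,w),\bar f(\chi,\tau),g(\tau)\big)=\frac{g(w)-g(\tau)}{2i},\qquad w=\tau+2iH(z,\chi,\tau). \tag{5}$$
In particular $P^*(cz,\bar c\chi)=g'(0)P(z,\chi)$, where $c=f_z(0,0)$. So $\nu$ is unchanged.

## 3. The residue identity

**Lemma 2.** *Start from adapted coordinates. Let $g$ be real with $g(0)=0\ne g'(0)$, and let $\lambda(w)$ be holomorphic with $\lambda(0)\neq0$. There is a change $(f,g)$ to prenormal coordinates with $f_z(0,w)=\lambda(w)$ if and only if*
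$$\lambda^\nu\bar\lambda^\mu=g'H_{\nu\mu}. \tag{6}$$
*In that case $f$ is unique. In particular, prenormal coordinates exist.*

*Proof.* Fix $\chi,\tau$ and put $w=\tau+2iH$. Then $Z=f(z,w)$ is a local coordinate on the $z$-line, vanishing at $z=0$. Differentiating (5) gives $H^*_Z\,dZ=g'(w)H_z\,dz$. Divide by $\nu Z^\nu$ and take residues. On the left we obtain $[Z^\nu]H^*$, evaluated at $(\bar f(\chi,\tau),g(\tau))$. Hence $H^*$ is prenormal if and only if
$$\boxed{\ \bar f(\chi,\tau)^\mu=R(\chi,\tau):=\frac1\nu\operatorname*{Res}_{z=0}\frac{g'(w)\,H_z(z,\chi,\tau)}{f(z,w)^\nu}\,dz.\ } \tag{7}$$

Write $f=\sum_{j\ge1}f_j(w)z^j$, with $f_1=\lambda$. The key point is that the holomorphic function $R$ involves only $f_1,\dots,f_\nu$, because the pole has order at most $\nu$.

We first solve (7) modulo $\chi^{\mu+\nu}$. Since $H=O(k)$, the function $R$ is divisible by $\chi^\mu$. Replacing $w$ by $\tau$ changes it only by a multiple of $\chi^{\mu+k}$. So for $0\le j<\nu$,
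$$[\chi^{\mu+j}]R=g'\sum_{\alpha=\nu-j}^{\nu}\frac\alpha\nu\,H_{\alpha,\mu+j}\ [z^{\nu-\alpha}]\,(f_1+f_2z+\cdots)^{-\nu}.$$
For $j=0$, equation (7) is therefore (6). For $1\le j<\nu$ it is
$$\mu\bar\lambda^{\mu-1}\bar f_{j+1}+(\nu-j)\,g'\lambda^{-\nu-1}H_{\nu-j,\mu+j}\,f_{j+1}=(\text{an expression in }f_1,\bar f_1,\dots,f_j,\bar f_j).$$
By the definition of $\nu$, we have $H_{\nu-j,\mu+j}(0)=0$. So this equation and its conjugate form a linear system for $f_{j+1},\bar f_{j+1}$ that is invertible near $\tau=0$. This determines holomorphic functions $f_2,\dots,f_\nu$ uniquely.

Now $R$ is known, and
$$R\equiv(\bar f_1\chi+\dots+\bar f_\nu\chi^\nu)^\mu \pmod{\chi^{\mu+\nu}}.$$
Thus $R$ has a unique holomorphic $\mu$-th root with linear term $\bar\lambda\chi$, and the first $\nu$ coefficients of this root are $\bar f_1,\dots,\bar f_\nu$. This root is the unique solution $\bar f$ of (7).

It remains to satisfy (6). If $\nu<\mu$, take $g=w$ and solve
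$$k\operatorname{Re}\log\lambda+i(\nu-\mu)\operatorname{Im}\log\lambda=\log H_{\nu\mu}$$
on the real axis. If $\nu=\mu$, then $H_{\nu\nu}=\Phi_{\nu\nu}$ is real by (4). Take $g=\pm w$ with $\pm H_{\nu\nu}(0)>0$, and $\lambda=(\pm H_{\nu\nu})^{1/k}$. ∎

Suppose now that $H$ is already prenormal. By Lemma 2, the changes to other prenormal coordinates correspond bijectively to the functions $\lambda$, with $\lambda(0)\ne0$, for which $g'=\lambda^\nu\bar\lambda^\mu$ is real.

These changes are explicit. If $f_2=\dots=f_\nu=0$, the integrand in (7) can be replaced by $\bar\lambda(w)^\mu H_zz^{-\nu}$. Taylor's formula at $w=\tau$ then gives
$$R=\sum_{j=0}^{\nu-1}\frac{(2i)^j}{(j+1)!}\,(\bar\lambda^\mu)^{(j)}(\tau)\ [z^\nu]H^{j+1}.$$
The sum stops because $z$ divides $H$. Its root is
$$\bar f=\bar\lambda\chi\Big(1+\sum_{j=1}^{\nu-1}\frac{(\bar\lambda^\mu)^{(j)}}{\bar\lambda^\mu}\,\chi^{jk}c_j\Big)^{1/\mu},\qquad c_j(\chi,\tau)=\frac{(2i)^j\,[z^\nu]H^{j+1}}{(j+1)!\ \chi^{\mu+jk}}. \tag{8}$$
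The $c_j$ are holomorphic because $H=O(k)$. So this root has $f_2=\dots=f_k=0$, and it is the solution of (7). Also
$$c_j(0,0)=0,$$
because $z^{2\nu}$ divides $P^{j+1}$.

## 4. The differential equations for λ

Keep $H$ prenormal, and let $H^*$ be the prenormal form given by a function $\lambda$ with $\lambda(0)=1$. Put
$$h_n(\tau)=H^*_{(n+1)\nu,\,(n+1)\mu}(g(\tau)),\qquad n\geq 1.$$
The conditions (N) concern only $h_1$ and $h_2$.

**Lemma 3.** *We have $h_n=A_n\lambda^{(n)}+B_n\bar\lambda^{(n)}+C_n$. Here $A_n,B_n$ are analytic functions of $(\tau,\lambda,\bar\lambda)$, and $C_n$ is a polynomial with such coefficients in the derivatives of $\lambda,\bar\lambda$ of orders $1,\dots,n-1$. At $(\tau,\lambda,\bar\lambda)=(0,1,1)$,*
$$A_n\xi+B_n\eta=\frac{(2i)^n}{(n+1)!}\,(\mu\eta-n\nu\xi). \tag{9}$$

*Proof.* Identity (5) says that $H^*(Z,X,g(\tau))=G$, where
$$Z=f(z,\tau+2iH),\qquad X=\bar f(\chi,\tau),\qquad G=\sum_{j\ge0}\frac{(2i)^j}{(j+1)!}(\lambda^\nu\bar\lambda^\mu)^{(j)}H^{j+1}.$$
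Expand $Z,X,G$ in $z,\chi$, using (8) and Taylor's formula at $\tau$. The coefficients are polynomials in the derivatives of $\lambda,\bar\lambda$ over the ring $\mathbb C\{\tau\}[\lambda^{\pm1},\bar\lambda^{\pm1}]$. We treat these derivatives as independent variables.

By (8) and $H=O(k)$, each differentiation costs $k$ degrees in $(z,\chi)$. Precisely, a term whose derivative orders add up to $j$ has degree at least $1+jk$ if it occurs in $Z$ or $X$, and at least $k+jk$ if it occurs in $G$.

The linear parts of $Z$ and $X$ are $\lambda z$ and $\bar\lambda\chi$, so we can solve for $H^*(\cdot,\cdot,g(\tau))$ degree by degree. Substitution of $Z,X$ preserves the bound $k+jk$. By induction on the degree, $H^*$ obeys this bound too. In degree $(n+1)k$ the derivative orders therefore add up to at most $n$. This gives the stated form of $h_n$.

To prove (9), set $\tau=0$, $\lambda=\bar\lambda=1$, $\lambda^{(n)}=\xi$, $\bar\lambda^{(n)}=\eta$, and set all other derivatives equal to $0$. Since $c_j(0,0)=0$,
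$$X=\chi+O(nk+2),\qquad Z=z+\frac{(2i)^n}{n!}\,\xi zP^n+O(nk+2),$$
$$G=H+\frac{(2i)^n}{(n+1)!}(\nu\xi+\mu\eta)P^{n+1}+O\big((n+1)k+1\big).$$
Consequently
$$H^*-H=\frac{(2i)^n}{(n+1)!}\Big((\nu\xi+\mu\eta)P^{n+1}-(n+1)\,\xi\,zP_zP^n\Big)+O\big((n+1)k+1\big).$$
The term of $P$ of lowest degree in $z$ is $z^\nu\chi^\mu$. Taking the coefficient of $(z^\nu\chi^\mu)^{n+1}$ gives (9). ∎

### Proof of Theorem A: existence and parts (1), (2)

Start from prenormal coordinates, and consider first the changes with $\lambda(0)=1$.

*The case $\nu<\mu$.* Reality of $\lambda^\nu\bar\lambda^\mu$ means that $\lambda$ is real. Condition (N) is $\operatorname{Im}h_1=0$. By (9), the coefficient of $\lambda'$ in this equation equals $\mu-\nu\neq0$ at the initial point. So (N) is an analytic ODE $\lambda'=E(u,\lambda)$. It has exactly one solution with $\lambda(0)=1$.

*The case $\nu=\mu$.* Now $\lambda=\rho+i\sigma$ is unrestricted. By (9), at the initial point:

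- the coefficients of $(\rho',\sigma')$ in $\operatorname{Re}h_1$ are $(0,2\nu)$;
- the coefficients of $(\rho'',\sigma'')$ in $\operatorname{Re}h_2$ are $(2\nu/3,0)$.

Solve $\operatorname{Re}h_1=0$ for $\sigma'$, and substitute the result and its derivative into $\operatorname{Re}h_2=0$. Then (N) is equivalent to an analytic system
$$\sigma'=E_1(u,\rho,\sigma)\rho'+E_2(u,\rho,\sigma),\qquad \rho''=E_3(u,\rho,\sigma,\rho'),$$
with $E_3$ polynomial in $\rho'$. It has exactly one solution with $\lambda(0)=1$ for each real value of $g''(0)=k\rho'(0)$.

This proves existence in both cases.

Now start from normal coordinates. The map $L_c$ preserves (P) and (N), since it rescales $\tau$ by the real number $t=c^\nu\bar c^\mu$ and multiplies $H_{m\nu,m\mu}$ by $t^{1-m}$. By (6), every change to other normal coordinates along $\gamma$ is a change with $\lambda(0)=1$ followed by some $L_c$.

If $\nu<\mu$, the first factor is the identity, by uniqueness for the ODE. The equivalence criterion follows, because an equivalence carries admissible curves and normalizing maps to objects of the same kind. This proves (1).

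If $\nu=\mu$, then $P=|z|^k$, by (P) and the reality of $P$. There is exactly one change for each pair $(\lambda(0),g''(0))\in\mathbb C^*\times\mathbb R$, and $g'(0)=|\lambda(0)|^k$. For $\Lambda_{c,r}$ this pair is $(c,-2r|c|^k)$, which gives the simply transitive action. If two normalizing maps have the same differential on $T_p^{\mathbb C}M$, the change between them has identity differential. If their Hessians also agree on $T_p\gamma$, then $g''(0)=0$, so the change is the identity. This proves (2) for the given curve, which is unique by (3). Part (3) is proved next. ∎

## 5. The locus of maximal type and the chains

Write $s=z+\bar z$ and $y=\operatorname{Im}z$.

**Lemma 4.** *Theorem A(3) holds. If $\dim C=2$, there are coordinates in which*
$$M:\ v=\tfrac1k s^kA(s,y,u),\quad A(0)>0,\qquad\text{and}\qquad C=\Sigma=\{s=v=0\}. \tag{10}$$

*Proof.* Use the coordinates constructed in Lemma 1 along any transverse curve, so that $\Phi=P+(\text{weight}>k)$. Near $p$ the type is at most $k$. Hence $C$ is the common zero set of the functions $D\ell$ with $|D|\le k-3$.

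Take $|D|=k-3$. By (1), the differentials of these functions, restricted to $T_p^{\mathbb C}M$, are the linear forms $D_0P_{z\bar z}$. They are not all zero. Their common real kernel consists of the directions along which $P_{z\bar z}$ is constant. Under the hypothesis of A(3) this kernel is zero. Then $C$ lies in a smooth curve, which proves A(3).

In every case, a real or imaginary part of one of these functions defines a smooth surface $S\supset C$ in $M$ with $T_pS\ne T_p^{\mathbb C}M$. So $S$ is transverse to $T^{\mathbb C}M$ and totally real. If $\dim C=2$, then $C=S$, because $C$ is an analytic subset of $S$.

Choose analytic coordinates $(y,u)$ on $S$ such that $\partial_y$ spans $TS\cap T^{\mathbb C}M$. Complexify them so that $S=\{(iy,u)\}$. Along $S$, the tangent space of $M$ contains $\partial_u$ and the complex line of $\partial_y$, so it is $\{dv=0\}$. Thus $M$ is given by $v=s^mA/k$ for some $m\ge2$, with $A|_S\not\equiv0$.

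By (1), the type at a point of $S$ is $m$ if $A\ne0$ there, and exceeds $m$ otherwise. Hence $m=k$ and $A(0)\ne0$. Replacing $w$ by $-w$ if necessary gives $A(0)>0$. Finally, the formula for $\ell$ shows that $\ell-(k-1)As^{k-2}$ is divisible by $s^{k-1}$. So $\Sigma=S$. ∎

In the coordinates (10), the admissible curves in $C$ are the graphs $y=a(u)$ in $\Sigma$.

**Lemma 5.** *Each such curve has prenormal coordinates with $P=P_T$, centred at any of its points. There is a real-analytic function $V$ such that, in any such coordinates,*
$$\operatorname{Re}H_{k,k-1}\equiv0\iff a'=V(u,a).$$

*Proof.* We work modulo $O(2k)$, where (5) becomes
$$H^*\big(f(z,\tau),\bar f(\chi,\tau),g(\tau)\big)=g'(\tau)H+O(2k). \tag{11}$$

*The condition does not depend on the coordinates.* Consider a change between two prenormal forms with $P=P_T$. Since $(P_T)_{z\bar z}=(k-1)s^{k-2}$, multiplication by $\lambda(0)$ preserves the line $s=0$. So $\lambda(0)$ is real. Then $\lambda$ is real, because $\lambda\bar\lambda^{k-1}$ is. Formula (8) gives $f=\lambda z$, and (11) gives
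$$H_{k,k-1}=\lambda^{k-1}\,H^*_{k,k-1}\circ g .$$
It therefore suffices to compute in one prenormal system.

*Straightening the curve.* Substitute $z+ia(w)$ for $z$ in (10). Modulo $v^2$, this replaces $s$ by $s-2a'(u)v$ and $y$ by $y+a(u)$. Put $A_0=A(0,a(u),u)$. Solving for $v$ gives $v=\varphi$, where
$$\varphi=\tfrac1ks^kA(s,y+a(u),u)+\varepsilon s^{2k-1}+O(2k),\qquad \varepsilon=-\tfrac2kA_0^2\,a'(u).$$
Here $\Theta=\tau+2i\varphi+O(2k)$. So the change (3) simply deletes the harmonic terms:
$$H=\varphi(z,\chi,\tau)-\varphi(z,0,\tau)-\varphi(0,\chi,\tau)+O(2k).$$

*Prenormalizing.* Apply Lemma 2 with $\nu=1$, $g=w$ and $\lambda=A_0^{1/k}$. Equation (7) is
$$\bar f^{\,k-1}=H_z(0,\chi,\tau)/\lambda. \tag{12}$$
By (11), the degree $k$ part of $H^*$ is $P_T$ for every $u$. By (11) and (12), $H^*_{k,k-1}$ is an analytic function of $(u,a,\varepsilon)$, and the terms of $H^*$ of degree less than $2k-1$ do not involve $\varepsilon$.

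Put $\kappa=(2k-1)/(k-1)$. By (12), $\varepsilon$ first enters $f$ through the term $\kappa\varepsilon\lambda^{1-k}z^k$. This contributes $\kappa\varepsilon\big(z^k(P_T)_z+\chi^k(P_T)_\chi\big)$ to the left side of (11). Comparing coefficients of $z^k\chi^{k-1}$ gives
$$\lambda^{2k-1}H^*_{k,k-1}=B(u,a)+\Big[\binom{2k-1}{k}-\kappa\Big]\varepsilon,$$
with $B$ analytic. For $k\ge3$ we have $\binom{2k-1}k\ge2k-1>\kappa$. So $\operatorname{Re}H^*_{k,k-1}=0$ can be solved for $a'$, as claimed. ∎

### Proof of Theorem B

We first translate (B) into conditions on $H$. By (4),
$$H=\Phi+O(2k),\qquad H\equiv\Phi+i\Phi\Phi_u\pmod{z^3}.$$
Hence $[z]H=[z]\Phi$. Since $\Phi$ is real-valued, the first condition in (B) is (P) with $\nu=1$. When it holds, $z^2$ divides $\Phi_u$, so
$$H_{2,2k-2}=\Phi_{2,2k-2}=\overline{\Phi_{2k-2,2}}.$$
The second condition is then (N). The third is $\operatorname{Re}H_{k,k-1}=0$.

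By Lemma 5, the maps in Theorem B are therefore exactly the normalizing maps with $P=P_T$ along the unique solution of $a'=V(u,a)$ through $p$.

Such a map exists: start from the prenormal coordinates of Lemma 5 and solve the ODE of Section 4 with $\lambda(0)=1$, which leaves $P$ unchanged. By Theorem A(1), any two such maps differ by a map $L_c$ preserving $P_T$. As in Lemma 5, this means that $c$ is real, so $L_c$ is a dilation.

The same argument applies at every point $q\in\Sigma$ near $p$. The solutions of $a'=V(u,a)$ foliate $\Sigma$, and the leaf through $q$ is the preimage of $\Gamma$ in any normal form (B) at $q$. So the foliation is biholomorphically invariant. The remaining assertions about $\Sigma$ follow from Lemma 4. ∎

## 6. The canonical connection

**Corollary** ([KZ, Theorem 3]). *If $\dim C=2$, then $\Sigma$ carries a biholomorphically invariant real-analytic connection. In geodesic normal coordinates of its complexification, with initial frames supplied by Theorem B, every equivalence is a dilation.*

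*Proof.* Carry out the construction above at each $q\in\Sigma$. Implicit functions, roots and solutions of ODEs depend analytically on parameters. We thus obtain maps $F_q=(Z_q,W_q)$, as in Theorem B, that are real-analytic in $q$.

By construction, the differential of $F_q$ at $q$ maps $T_q\Sigma$ onto $i\mathbb R\times\mathbb R$. So $(\operatorname{Im}Z_q,\operatorname{Re}W_q)$ is a chart of $\Sigma$ at $q$, unique up to a linear map. Define $\nabla$ by requiring its Christoffel symbols in this chart to vanish at $q$. This connection is well defined, analytic and invariant.

Since $\Sigma$ is totally real, complexifying $\exp_p\circ(dF_p)^{-1}:i\mathbb R\times\mathbb R\to\Sigma$ gives holomorphic coordinates at $p$. An equivalence commutes with the exponential maps. In these coordinates it therefore equals its differential, which is a dilation by Theorem B. ∎

We do not claim that this connection coincides with the one constructed in [KZ].

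## 7. Two remarks on the statement of Theorem A

**Non-real $c$ is necessary in A(1).** Consider
$$N_\pm:\quad v=z\bar z^3+z^3\bar z\pm|z|^8 .$$
Both hypersurfaces are in normal form. By A(3), $\Gamma$ is their only admissible curve through $0$. The map $L_i(z,w)=(iz,-w)$ sends $N_+$ to $N_-$. A real dilation multiplies the coefficient of $|z|^8$ by $c^{-4}>0$, so no real dilation does this.

The words "hence any" in [KZ, Theorem 2(ii)] thus require the finitely many extra rotations allowed in A(1). Such rotations already appear in Kolář's formal theory [Ko1]. The version with "some" holds as stated there, since equivalent germs have a common normal form.

**The action in A(2) is through initial data.** This is the same convention as in [CM], and it cannot be replaced by composition. For the normal form $v=|z|^4+z\bar z^4+z^4\bar z$, formula (8) has $c_1=i\chi^2\ne0$. By the uniqueness in Lemma 2, the map $\Lambda_{1,r}$ does not preserve (P) when $r\neq0$.
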